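\documentclass{amsart}
\usepackage{pxfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title[The accuracy of realized cumulants]{\Large The Accuracy of Realized Cumulants and Martingale Expansions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
{\normalsize
We determine when the realized cumulants (Fukasawa and Matsushita, 2021) measure the distribution of a martingale marginal from a single path. All of them can be consistent only for P\'olya frequency laws. Near the normal law, and for small jumps, they have relative error of order $\ep$ if and only if the conditional cumulants scale as in a central limit theorem with rate $\ep$. Their concentration gives Berry--Esseen bounds beyond the Heyde--Brown rate and Edgeworth expansions of every order, without Cram\'er's condition, Malliavin calculus or conditional normality. As an application we find the minimax rate for estimating a cumulant from any number of paths and of observed conditional cumulant processes.
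}
\end{abstract}

\maketitle

\section{Introduction}
Let $M=\{M_t\}_{t\in[0,T]}$ be a martingale with finite moments, let $X=M_T$, and let $X^{(k)}$ be the $k$th conditional cumulant process of $X$. Fukasawa and Matsushita~\cite{FM} showed that, along any partition of $[0,T]$, the realized cumulant
\begin{equation}\label{R}
R^{(k)}=\sum_{j=1}^N B_k(\Delta X^{(1)}_j,\dots,\Delta X^{(k-1)}_j,0)
\end{equation}
is unbiased for the $k$th cumulant $\kappa_k$ of $X$. Here $B_k$ is the complete Bell polynomial. For $k=2,3,4$ one obtains the realized variance~\cite{ABDL}, the realized skewness of Neuberger~\cite{N} and the realized kurtosis of Bae and Lee~\cite{BL}. These statistics are meant to measure the distribution of a long-horizon return without a long history, which is still a practical difficulty; see \cite{NP,JOR}. Unbiasedness does not say whether they succeed. Nor does a fine partition, because the high-frequency limit of (\ref{R}) is random. We are not aware of a general theory of their error.

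For $k=2$, a small error is the hypothesis of the martingale central limit theorem. If the quadratic variation fluctuates by $\ep$ and the jumps are small, the bounds of Heyde and Brown~\cite{HB} and Haeusler~\cite{H} give a rate of about $\ep^{1/2}$, which cannot be improved~\cite{Mo}. Mykland~\cite{My93} found the first correction to the normal law for smooth test functions, and in some cases further terms~\cite{My95}; see also his cumulant identities~\cite{My94}. For non-smooth test functions the first correction was validated by Yoshida~\cite{Y} under Malliavin non-degeneracy, and by Fukasawa~\cite{F11,F26} in the presence of a conditionally normal component.

We show that the accuracy of (\ref{R}) and the higher-order theory of martingales are governed by the same estimates. Let $X$ have mean $0$, variance $1$ and distribution function $F$. In this introduction, bounds hold in every $L^p$ up to a factor $\ep^{-\delta}$, with $\delta>0$ arbitrary.

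First, if $R^{(k)}-\kappa_k\to0$ for all $k\geq2$, then every limit law of $X$ is a P\'olya frequency law, and it is normal when the jumps vanish (Theorem~\ref{rigid}). Thus with small jumps one can only hope to measure small cumulants with small relative error. Suppose that the increments of $X^{(k)}$ are of order $\ep^k$. We prove (Theorem~\ref{equiv}) that
\begin{equation}\label{introeq}
|R^{(k)}-\kappa_k|\lesssim\ep^{k-1}\ \text{ for all }k\geq2
\iff
\max_t|X^{(k)}_t|\lesssim\ep^{k-2}\ \text{ for all }k\geq2.
\end{equation}
The right side is the usual scaling of cumulants. It alone makes one path sufficient, with no stationarity, mixing or Markov property.

Second, accurate realized cumulants determine the distribution. If the left side of (\ref{introeq}) holds for $k\leq2l$, the Berry--Esseen rate is $\ep^{l/(l+1)}$ (Theorem~\ref{BE}). This is the Heyde--Brown rate for $l=1$, and it approaches the rate for independent summands as $l\to\infty$. If it holds for $k\leq n$, then
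\begin{equation*}
|E[e^{\ii uX}]-\psi_n(u)|\lesssim(1+|u|)^{n+1}\ep^{n-1}\quad\text{for all }u\in\mathbb{R},
\end{equation*}
where $\psi_n$ is the Edgeworth expansion built from $\kappa_2,\dots,\kappa_n$. If it also holds over the remaining periods, the expansion is valid for $F$ itself with error $\ep^{n-1}$ (Theorem~\ref{main}). Only finitely many cumulants are involved. The classical method of cumulants needs factorial bounds on all of them to give such rates~\cite{DJS}.

Third, if $m$ independent paths of $(X^{(1)},\dots,X^{(l)})$ are observed, the minimax error for $\kappa_k$, $k>l$, is of exact order
\begin{equation*}
\min\{\ep^{k-2},\ \ep^{l}/\sqrt m\}
\end{equation*}
(Theorem~\ref{minimax}). So (\ref{R}) is rate optimal, and without $X^{(k-1)}$ no statistic of one path has a better rate than the constant $0$.

Section~2 collects basic estimates, and Section~3 treats consistency. Section~4 contains the key estimate on characteristic functions, from which Section~5 derives the expansions. Estimation is the subject of Section~6.

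\section{The realized cumulants}
We begin with the identities of \cite{FM}, in the form needed below, and two estimates.

\begin{definition}
A \emph{model} is a filtration $\mathcal{F}_0\subset\dots\subset\mathcal{F}_N$ together with an $\mathcal{F}_N$-measurable random variable $X$ having moments of all orders. It is \emph{standardized} if $\mathcal{F}_0$ is trivial, $E[X]=0$ and $E[X^2]=1$.
\end{definition}

A continuous-time martingale observed along a partition is a model. None of our constants depends on $N$. The conditional cumulants are defined by the identity of formal power series
\begin{equation*}
m_t(z):=\sum_{k\geq0}E[X^k|\mathcal{F}_t]\frac{z^k}{k!}=\exp\Big(\sum_{k\geq1}X^{(k)}_t\frac{z^k}{k!}\Big).
\end{equation*}
We write $\kappa_k=X^{(k)}_0$ when $\mathcal{F}_0$ is trivial. Put $\Delta X^{(k)}_j=X^{(k)}_j-X^{(k)}_{j-1}$ and
\begin{equation*}
D^{(k)}_j=B_k(\Delta X^{(1)}_j,\dots,\Delta X^{(k)}_j),\qquad S^{(k)}=\Big(\sum_{j=1}^N|D^{(k)}_j|^2\Big)^{1/2}.
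\end{equation*}
By the generating function of the Bell polynomials,
\begin{equation}\label{gen}
1+\sum_{k\geq1}D^{(k)}_j\frac{z^k}{k!}=\exp\Big(\sum_{k\geq1}\Delta X^{(k)}_j\frac{z^k}{k!}\Big)=\frac{m_j(z)}{m_{j-1}(z)},
\end{equation}
so each $D^{(k)}$ is a martingale difference sequence \cite[Lemma~2]{FM}. Taking logarithms gives $\Delta X^{(k)}_j=D^{(k)}_j-Q^{(k)}_j$, where $Q^{(k)}_j$ is a fixed linear combination of monomials $D^{(i_1)}_j\cdots D^{(i_r)}_j$ with $r\geq2$ and \emph{weight} $i_1+\dots+i_r=k$. The coefficient of $(D^{(1)}_j)^k$ is $(-1)^k(k-1)!$. For $k\geq2$, $Q^{(k)}_j$ is the $j$th term of (\ref{R}) and $X^{(k)}_N=0$. Therefore
\begin{equation}\label{basic}
R^{(k)}=\sum_jQ^{(k)}_j=X^{(k)}_0+\sum_jD^{(k)}_j,\qquad X^{(k)}_t=E\Big[\sum_{j>t}Q^{(k)}_j\,\Big|\,\mathcal{F}_t\Big].
\end{equation}
We set $R^{(1)}=X$. By Burkholder's inequality, $\|R^{(k)}-X^{(k)}_0\|_p$ and $\|S^{(k)}\|_p$ are comparable for all $k\geq1$ and $p\geq2$. For $r\geq2$, the Cauchy--Schwarz inequality gives
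\begin{equation}\label{mono}
\sum_j|D^{(i_1)}_j\cdots D^{(i_r)}_j|\leq S^{(i_1)}S^{(i_2)}\prod_{s=3}^r\max_j|D^{(i_s)}_j|\leq\prod_{s=1}^rS^{(i_s)}.
\end{equation}

\begin{lemma}\label{crude}
For $k\geq1$ and $p\geq2$, $\|S^{(k)}\|_p\leq C_{k,p}\|X-X^{(1)}_0\|_{kp}^k$. For $k\geq2$ the same bound holds for $\|R^{(k)}\|_p$.
\end{lemma}
\begin{proof}
The case $k=1$ is Burkholder's inequality. Given the bounds below order $k$, the bound on $R^{(k)}$ follows from (\ref{mono}) and H\"older's inequality with exponents $kp/i_s$. Since $X^{(k)}_0=E[R^{(k)}|\mathcal{F}_0]$, it implies the bound on $S^{(k)}$.
\end{proof}

Fix $n\geq2$. We identify $d=(d^{(1)},\dots,d^{(n)})\in\mathbb{R}^n$, whose Euclidean norm is $|d|$, with the polynomial $d(z)=\sum_{k=1}^nd^{(k)}z^k/k!$. Let
\begin{equation*}
D_j=(D^{(1)}_j,\dots,D^{(n)}_j),\qquad K_t(z)=\sum_{k=1}^nX^{(k)}_t\frac{z^k}{k!}.
\end{equation*}
Let $\gamma_j$ be the sum of the absolute values of all monomials in $D^{(1)}_j,\dots,D^{(n)}_j$ with weight in $(n,2n]$, and let $\Gamma=\sum_j\gamma_j$. Each of these monomials has at least two factors.

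\begin{lemma}\label{taylor}
Let $\rho\geq1$. If $|D_j|\leq e^{-\rho}/2$ and $|z|\leq\rho$, then $|D_j(z)|\leq1/2$ and
\begin{equation*}
|\log(1+D_j(z))-\Delta K_j(z)|\leq C_{n,\rho}\,\gamma_j.
\end{equation*}
\end{lemma}
\begin{proof}
The first claim is clear. Expand the logarithm into monomials. By (\ref{gen}), the terms of weight at most $n$ add up to $\Delta K_j(z)$. Any other monomial contains a product of at most $n+1$ factors with weight in $(n,2n]$. The remainder is thus at most $\gamma_j\sum_re^{\rho r}|D_j|^{(r-n-1)^+}$.
\end{proof}

From now on models depend on a parameter $\ep\to0$, and statements are made for small $\ep$. Adapting a notation from random matrix theory, we write $\xi\prec\alpha$, for a deterministic $\alpha>0$, if
\begin{equation*}
\|\xi\|_p=O(\ep^{-\delta}\alpha)\quad\text{for all }p<\infty\text{ and }\delta>0,
\end{equation*}
uniformly in any further parameters. A quantity is \emph{negligible} if it is $\prec\ep^a$ for every $a$, and an event is negligible if its probability is. If $\xi\prec\alpha$, then $\{|\xi|>\ep^{-\delta}\alpha\}$ is negligible for each $\delta>0$. Our two conditions are
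\begin{align}
\max_j|\Delta X^{(k)}_j|&\prec\ep^{k},\qquad 1\leq k\leq n,\tag{J$_n$}\\
R^{(k)}-X^{(k)}_0&\prec\ep^{k-1},\quad\ 1\leq k\leq n.\tag{R$_n$}
\end{align}
They are equivalent to $\max_j|D^{(k)}_j|\prec\ep^k$ and to $S^{(k)}\prec\ep^{k-1}$, $k\leq n$, respectively. By (\ref{basic}), (\ref{mono}) and Doob's inequality, together they imply
\begin{equation}\label{size}
\max_t|X^{(k)}_t|\prec\ep^{k-2},\qquad2\leq k\leq n.
\end{equation}

\section{The consistency of the realized cumulants}
We first ask which laws can be measured without error in the limit. Let $G$ be standard normal and let $E_1,E_2,\dots$ be standard exponential, all independent. The laws of
\begin{equation}\label{PF}
b+\sqrt v\,G+\sum_ia_i(E_i-1),\qquad b,a_i\in\mathbb{R},\quad v\geq0,\quad\sum_ia_i^2<\infty,
\end{equation}
are the P\'olya frequency laws of Schoenberg~\cite{S} and the point masses. We use the theorem of Marcinkiewicz~\cite{Ma} that a law with only finitely many nonzero cumulants is normal, possibly degenerate. Janson~\cite{J} used it for limit theorems in a similar way.

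\begin{theorem}\label{rigid}
Consider a sequence of models with trivial $\mathcal{F}_0$ in which $X$ is bounded in every $L^p$ and converges in law to $\mu$.
\begin{enumerate}
\item[(i)] If $R^{(k)}-\kappa_k\to0$ in probability for all $k\geq2$, then $\mu$ is of the form (\ref{PF}). Every law of that form arises in this way.
\item[(ii)] Let $l\geq1$. If $\max_j|\Delta X^{(k)}_j|\to0$ for $k\leq l$ and $R^{(k)}-\kappa_k\to0$ for $l<k\leq2l$, in probability, then $\mu$ is normal.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{crude}, convergence in probability and in $L^p$ agree for $R^{(k)}$ and $S^{(k)}$. Also $\kappa_k$ tends to the cumulant $\kappa_k(\mu)$.

(i) We have $S^{(k)}\to0$ for $k\geq2$. By (\ref{basic}) and (\ref{mono}),
\begin{equation*}
(k-1)!\sum_j(-D^{(1)}_j)^k\to\kappa_k(\mu),\qquad k\geq2,
\end{equation*}
in probability. Choose a sample point in each model so that this convergence holds for all $k$. Arrange the numbers $-D^{(1)}_j$ by decreasing absolute value and append zeros. The $i$th is $O(i^{-1/2})$, and along a subsequence it has a limit $a_i$ for each $i$. Dominated convergence gives $\kappa_k(\mu)=(k-1)!\sum a_i^k$ for $k\geq3$, and Fatou's lemma gives $v:=\kappa_2(\mu)-\sum a_i^2\geq0$. These are the cumulants of (\ref{PF}), a law determined by its moments.

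For the converse, a diagonal argument reduces us to finitely many $a_i$. If independent summands are revealed one after another, their realized cumulants add up. So it suffices to treat $G$ and $E_1$. Revealing $G$ in $N$ independent normal steps of equal variance gives $\Var R^{(k)}=k!N^{1-k}$. For $E_1$ take $\mathcal{F}_j=\sigma(E_1\wedge jh)$ for $j<N$ and $\mathcal{F}_N=\sigma(E_1)$, where $h\to0$ and $Nh\to\infty$. On $\{E_1<(N-1)h\}$ the ratio (\ref{gen}) is $e^{zh}$ until $E_1$ is revealed, then $e^{zs}(1-z)$ with $0\leq s\leq h$ for one step, and $1$ afterwards. Hence $S^{(k)}\to0$ for $k\geq2$.

(ii) We show by induction that $R^{(k)}\to0$, and hence $\kappa_k\to0$ and $S^{(k)}\to0$, for $k>2l$. A monomial of $Q^{(k)}_j$ either has a factor with index in $(l,k)$, or has at least three factors, all with index at most $l$. In both cases its sum over $j$ tends to $0$ by (\ref{mono}). Marcinkiewicz's theorem completes the proof.
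\end{proof}

For $l=1$, (ii) is the martingale central limit theorem. For $l=2$ it says that, with small jumps, the realized skewness and kurtosis can both be consistent only if both limits are zero. We therefore turn to the relative error near the normal law.

\begin{theorem}\label{equiv}
For standardized models satisfying {\rm(J$_n$)} for all $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R^{(k)}-\kappa_k\prec\ep^{k-1}$ for all $k\geq2$.
\item[(b)] $\max_t|X^{(k)}_t|\prec\ep^{k-2}$ for all $k\geq2$.
\item[(c)] There is $a\geq2$ such that $\kappa_k\prec\ep^{k-2}$ and $\max_t|X^{(k)}_t|\prec\ep^{k-a}$ for all $k\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $(S^{(1)})^2=R^{(2)}$, (a) gives (R$_n$) for all $n$, and so (b) by (\ref{size}). Clearly (b) implies (c). Assume (c). Then $X\prec1$, because moments are polynomials in cumulants.

\emph{Step 1.} Consider the model $X/\ep$. For it, $\max_j|D^{(k)}_j|\prec1$, $S^{(1)}\prec\ep^{-1}$, and $\max_t|X^{(k)}_t|\prec\ep^{-a}$ for $k\geq2$. We claim that
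\begin{equation}\label{loggrowth}
S^{(k)}\prec\ep^{-s_k},\qquad s_k=a\big(1+\tfrac12\log_2k\big).
\end{equation}
Let $k\geq2$ and assume this below order $k$. If $i+i'\leq k$, then $ii'\leq k^2/4$ and so $s_i+s_{i'}\leq2s_k-a$. Thus $\sum_j|Q_j|\prec\ep^{a-2s_k}$ by (\ref{mono}), where $Q_j=Q^{(k)}_j$. Write $Y=X^{(k)}$ and $Y^*=\max_t|Y_t|$. As $Y_N=0$, we have $\sum(\Delta Y_j)^2\leq-2\sum Y_{j-1}\Delta Y_j$. Using $D^{(k)}_j=\Delta Y_j+Q_j$, we get
\begin{equation*}
(S^{(k)})^2\leq4\Big|\sum_jY_{j-1}D^{(k)}_j\Big|+\big(4Y^*+2\max_j|Q_j|\big)\sum_j|Q_j|.
\end{equation*}
The first term has $L^p$ norm at most $C\|Y^*\|_{2p}\|S^{(k)}\|_{2p}$, and the second is $\prec\ep^{-2s_k}$. Solving the resulting quadratic inequality for $\|S^{(k)}\|_{2p}$ proves (\ref{loggrowth}).

\emph{Step 2.} Fix $\delta\in(0,1)$. Since $s_n=o(n)$, we may take any large $n$ with $\delta n\geq2s_n$. Now consider the model $\ep^{\delta-1}X$. For it, $\max_j|D^{(k)}_j|\prec\ep^{\delta k}$, $S^{(k)}\prec\ep^{\delta k-s_k}$ and $\kappa_k\prec\ep^{-2}$. By (\ref{mono}), $\Gamma\prec1$. We have
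\begin{equation}\label{convex}
y^2/4\leq y-\log(1+y)\leq y^2,\qquad-1/2\leq y\leq1/2.
\end{equation}
By Lemma~\ref{taylor}, outside a negligible event and for all $x\in[-1,1]$,
\begin{equation*}
\frac14\sum_jD_j(x)^2\leq\sum_j\big(D_j(x)-\Delta K_j(x)\big)+C\Gamma=\sum_{k=2}^nR^{(k)}\frac{x^k}{k!}+C\Gamma.
\end{equation*}
Integrate over $x$. As all norms on $\mathbb{R}^n$ are equivalent, $A=\sum_j|D_j|^2$ satisfies $A\leq C\sum_{k=2}^n|R^{(k)}|+C\Gamma$ there. The exceptional event contributes negligibly to $\|A\|_p$ by (\ref{loggrowth}). Since $\|R^{(k)}\|_p\leq|\kappa_k|+C\|A\|_p^{1/2}$, we conclude that $A\prec\ep^{-2}$. For the original model this reads $S^{(k)}\prec\ep^{k-1-\delta k}$, $k\leq n$. As $\delta$ is arbitrary, (a) follows.
\end{proof}

\section{The stopped characteristic function}
To pass from cumulants to distributions we use the products $\prod_j(1+D_j(z))$. For polynomials of degree one these are the products of McLeish~\cite{Mc}. They are far too large at high frequencies, so we start them only when the remaining cumulants have fallen to logarithmic size. We must then show that the variance still dominates the other cumulants at that time. This will follow from an approximate form of the inequality $|E[e^{wX}]|\leq E[e^{(\re w)X}]$, which underlies Marcinkiewicz's theorem and its quantitative versions \cite{MS,DGTT}. In our setting $E[e^{wX}]$ need not exist, and the products take its place.

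\begin{lemma}\label{ridge}
For $n\geq2$ there are a finite set $\mathcal{Z}\subset\mathbb{C}$ and $\beta>0$ with the following property. If $h(w)=\sum_{k=2}^nh_kw^k$ has real coefficients, $\sum|h_k|=1$, and $\re h(w)\leq h(\re w)+\beta$ for all $w\in\mathcal{Z}$, then $\re h(\ii v)<-1/32$ for all real $v$ with $1/4\leq|v|\leq1$.
\end{lemma}
\begin{proof}
The normalized polynomials violating the conclusion form a compact set, which does not contain $w^2$. By compactness it suffices to find, for each of them, one $w$ with $\re h(w)>h(\re w)$. For $h=-w^2$ take $w=\ii$. If $h$ has degree $k\geq3$, then
\begin{equation*}
\re h(se^{\ii\alpha})-h(s\cos\alpha)=h_k(\cos k\alpha-\cos^k\alpha)s^k+O(s^{k-1}).
\end{equation*}
Take $s$ large, with $\alpha=2\pi/k$ if $h_k>0$ and $\alpha=\pi/k$ if $h_k<0$.
\end{proof}

\begin{proposition}\label{key}
Fix $n\geq2$, $a\geq1$ and $0<\eta<\delta<1$. Let $L=a\log(1/\ep)$ and $\ep^a\leq\theta\leq\ep^\delta$. Suppose that
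\begin{equation*}
X-X^{(1)}_0\prec\ep^{-a},\qquad\max_j|D_j|\prec\theta,\qquad S^{(k)}\prec\theta\quad\text{for }n/2<k\leq n.
\end{equation*}
Let $Y_t=\sum_{k=2}^n|X^{(k)}_t|/k!$ and $\tau=\min\{t:Y_t\leq L\}$. For $G\in\mathcal{F}_\tau$ put
\begin{equation*}
\mathcal{E}(G)=\min\{\ep^{-\eta}\theta P(G),\,E[\Gamma]\}+e^{-L/32}.
\end{equation*}
Then, uniformly in $G$ and in real $v$,
\begin{enumerate}
\item[(i)] $P(|X-X^{(1)}_\tau|>2L)\leq Ce^{-L}$;
\item[(ii)] $|E[e^{\ii vX}-e^{K_\tau(\ii v)};G]|\leq C\mathcal{E}(G)$ if $|v|\leq1$;
\item[(iii)] $|E[e^{\ii vX};G]|\leq C\mathcal{E}(G)$ if $1/4\leq|v|\leq1$ and $G\subset\{Y_0\geq L\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first fix some constants depending only on $n$. Let $\Lambda\geq1$ bound the moduli of the points of $\mathcal{Z}$. Let $c_0\in(0,1)$ satisfy $\frac18\int_{-1}^1d(x)^2\dd x\geq2c_0|d|^2$ for all $d\in\mathbb{R}^n$. Put $c_1=c_0^2/16$, and choose $\rho\geq\Lambda$ with $16(\Lambda/\rho)^2\leq c_1/8$.

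Note that $\tau\leq N$ because $Y_N=0$. Write $\xi=X-X^{(1)}_\tau$ and $H(w)=K_\tau(w)-wX^{(1)}_\tau$. The absolute values of the coefficients of $H$ add up to $Y_\tau\leq L$.

\emph{Step 1: truncation.} Let $b=\ep^{-\eta/2}\theta$ and
\begin{equation*}
d_j=D_j1_{\{|D_j|\leq b/2\}}-E[D_j1_{\{|D_j|\leq b/2\}}|\mathcal{F}_{j-1}].
\end{equation*}
These are martingale differences with $|d_j|\leq b\leq\ep^{\delta/2}$. By Lemma~\ref{crude},
\begin{equation*}
E\sum_j|D_j-d_j|\leq\frac4bE\Big[\sum_j|D_j|^2;\ \max_j|D_j|>b/2\Big]
\end{equation*}
is negligible. Hence so is the complement of
\begin{equation*}
\Omega_0=\Big\{\max_j|D_j|\leq b,\ \max_{n/2<k\leq n}S^{(k)}\leq b,\ \sum_j|D_j-d_j|\leq e^{-L}\Big\}.
\end{equation*}
Define
\begin{equation*}
\Pi_t(w)=\prod_{\tau<j\leq t}(1+d_j(w)),\qquad q_j=\sum_{k=1}^n(\rho^kd^{(k)}_j)^2,\qquad A_t=\sum_{\tau<j\leq t}q_j.
\end{equation*}
Since $\sum_{j>\tau}\Delta K_j(w)=w\xi-H(w)$, Lemma~\ref{taylor} gives, on $\Omega_0$ and for $|w|\leq\rho$,
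\begin{equation}\label{path}
\sum_{j>\tau}\log(1+d_j(w))=w\xi-H(w)+\zeta(w),\qquad|\zeta(w)|\leq C\sum_{j>\tau}\gamma_j+Ce^{-L}.
\end{equation}
Here $\zeta(w)$ is real for real $w$. A monomial in $\gamma_j$ has at least three factors or a factor with index above $n/2$. Also $\sum_{j>\tau}|D_j|^2\leq2A_N+2$ on $\Omega_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gam}
\sum_{j>\tau}\gamma_j\leq Cb(1+A_N)\quad\text{on }\Omega_0.
\end{equation}

\emph{Step 2: $A_N$ is of order $L$.} By (\ref{convex}) and (\ref{path}), on $\Omega_0$ and for $x\in[-\rho,\rho]$,
\begin{equation*}
\frac14\sum_{j>\tau}d_j(x)^2\leq\sum_{j>\tau}d_j(x)-x\xi+\rho^nL+|\zeta(x)|.
\end{equation*}
Average over $x$. The term $x\xi$ disappears, and the left side becomes at least $2c_0A_N$. The averages $\bar d_j$ of $d_j(x)$ are martingale differences with $\bar d_j^{\,2}\leq4q_j$. Since $b\to0$, the term (\ref{gam}) can be absorbed, and
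\begin{equation*}
c_0A_N\leq\sum_{j>\tau}\bar d_j+2\rho^nL\quad\text{on }\Omega_0.
\end{equation*}
Let $g=c_0/8$. By (\ref{convex}),
\begin{equation*}
1=E\prod_{j>\tau}(1+g\bar d_j)\geq E\exp\Big(g\sum_{j>\tau}\bar d_j-4g^2A_N\Big)\geq E[e^{c_1A_N-\rho^nL};\Omega_0].
\end{equation*}
Put $\lambda=(2\rho^n+16)L/c_1$ and $\Omega_1=\Omega_0\cap\{A_N\leq\lambda\}$. As $e^{-c_1\lambda/2}$ is a fixed power of $\ep$ and $\Omega_0^c$ is negligible, we obtain
\begin{equation}\label{tail}
P(\Omega_1^c)\leq2e^{-c_1\lambda/2}\leq2e^{-8L}.
\end{equation}
On $\Omega_1$, (\ref{path}) and (\ref{gam}) give
\begin{equation}\label{zeta}
|\zeta(w)|\leq C\min\{\ep^{-\eta}\theta,\Gamma\}+Ce^{-L}=o(1).
\end{equation}

\emph{Step 3: optional stopping.} Let $\sigma$ be the first $t$ with $A_t>\lambda$, or $N$ if there is none. Then $\sigma\geq\tau$ and $A_\sigma\leq2\lambda$. Let $|w|\leq\Lambda$, so that $|d_j(w)|^2\leq4(\Lambda/\rho)^2q_j$. For complex $|y|\leq1/4$ we have $|1+y|^2\leq(1+2\re y)e^{2|y|^2}$. The product of the factors $1+2\re d_j(w)$ is a positive martingale, and so
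\begin{equation*}
E|\Pi_\sigma(w)|^2\leq\exp\big(16(\Lambda/\rho)^2\lambda\big)\leq e^{c_1\lambda/8}.
\end{equation*}
By (\ref{tail}) and the Cauchy--Schwarz inequality, $r(w)=E[\Pi_\sigma(w)1_{\Omega_1^c}|\mathcal{F}_\tau]$ satisfies $E|r(w)|\leq2e^{-2L}$. Now $E[\Pi_\sigma(w)|\mathcal{F}_\tau]=1$, and $\sigma=N$ on $\Omega_1$. Thus (\ref{path}) yields
\begin{equation}\label{star}
e^{H(w)}(1-r(w))=E[e^{w\xi+\zeta(w)}1_{\Omega_1}|\mathcal{F}_\tau],\qquad|w|\leq\Lambda.
\end{equation}

\emph{Step 4: conclusion.} For $|w|\leq1$ we have $|H(w)|\leq L$. Taking $w=\pm1$ in (\ref{star}) gives $E[e^{|\xi|};\Omega_1]\leq Ce^L$, and (i) follows. Taking $w=\ii v$ and using (\ref{tail}), (\ref{zeta}) and $e^LE|r(\ii v)|\leq2e^{-L}$ gives (ii).

Outside an event of probability at most $Ce^{-2L}$, we have $|r(w)|\leq1/2$ and $|r(\re w)|\leq1/2$ for all $w\in\mathcal{Z}$. There, comparing (\ref{star}) at $w$ and at $\re w$ gives
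\begin{equation*}
\tfrac12e^{\re H(w)}\leq\big(\tfrac32+o(1)\big)e^{H(\re w)},\quad\text{so}\quad\re H(w)\leq H(\re w)+2,\qquad w\in\mathcal{Z}.
\end{equation*}
On $\Omega_0$ the increments of $Y$ are $O(b)$. Hence $Y_\tau\geq L-1$ on $\Omega_0\cap\{Y_0\geq L\}$. Where both facts hold, Lemma~\ref{ridge} applies to $H/Y_\tau$ and gives $\re H(\ii v)\leq-(L-1)/32$ for $1/4\leq|v|\leq1$. Therefore
\begin{equation*}
E[|e^{K_\tau(\ii v)}|;Y_0\geq L]\leq Ce^{-L/32}+Ce^Le^{-2L},
\end{equation*}
and (iii) follows from (ii).
\end{proof}

\section{The martingale expansion of every order}
We now come to our main results. In this section the models are standardized unless stated otherwise. Let $F$ and $\varphi$ be the distribution function and the characteristic function of $X$. Let $\Phi$ be the standard normal distribution function and $\mathsf{K}=\sup_x|F(x)-\Phi(x)|$.

Fix a smooth even function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $\omega_U$ be the function with Fourier transform $\chi(\cdot/U)$.

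\begin{theorem}\label{BE}
Let $l\geq1$. Suppose that $X\prec1$ and
\begin{equation*}
\max_j|\Delta X^{(k)}_j|\prec\ep^k\quad(1\leq k\leq l),\qquad R^{(k)}-\kappa_k\prec\ep^k\quad(l<k\leq2l).
\end{equation*}
Put $\kappa=\sum_{k=3}^{2l}|\kappa_k|$. Then $\mathsf{K}\prec\ep+\kappa$ and $\kappa\prec\ep+\mathsf{K}$.

If instead {\rm(J$_{2l}$)} and {\rm(R$_{2l}$)} hold, then $\mathsf{K}\prec\ep^{l/(l+1)}$.
\end{theorem}
\begin{proof}
The last claim follows from the first with $\ep^{l/(l+1)}$ in place of $\ep$, together with (\ref{size}). Since $X\prec1$, truncation shows that each moment of $X$ differs from the normal one by $\prec\ep+\mathsf{K}$. This gives $\kappa\prec\ep+\mathsf{K}$.

It remains to show $\mathsf{K}\leq C\ep^{-\delta}(\ep+\kappa)$ for each $\delta\in(0,1)$, and for this we may assume $\kappa\leq\ep^\delta$. Let $n=2l$, $\eta=\delta/3$, $L=64\log(1/\ep)$ and $U_0=\sqrt{2L}$. For $1\leq U\leq\ep^{\delta-1}$, the model $UX$ satisfies the hypotheses of Proposition~\ref{key} with $\theta=U\ep$.

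\emph{Low frequencies.} Apply part (ii) of the proposition to $U_0X$, with $2L$ in place of $L$. Here $Y_0\leq L+1$, so $\tau=0$. We get $\varphi(u)-e^{-u^2/2}\prec\ep+\kappa$ for $|u|\leq U_0$. For $|u|\leq\ep$ we use instead the bound $u^2$. Fourier inversion gives
\begin{equation}\label{low}
\sup|(F-\Phi)*\omega_{U_0}|\prec\ep+\kappa.
\end{equation}

\emph{High frequencies.} Let $U_0\leq U\leq\ep^{\delta-1}$ and $x\in\mathbb{R}$. We have
\begin{equation*}
F*(\omega_U-\omega_{U/2})(x)=E[f(Ux-UX)]
\end{equation*}
for a fixed Schwartz function $f$ whose Fourier transform is supported in $\{1/4\leq|v|\leq1\}$. Apply the proposition to $UX$, for which $Y_0\geq U^2/2\geq L$. Take $G=\{U|x-X^{(1)}_\tau|\leq\ep^{-\eta}\}$. By (i) and the decay of $f$, the expectation over $G^c$ is $O(\ep^2)$. Again by (i),
\begin{equation*}
P(G)\leq P(U|X-x|\leq2\ep^{-\eta})+C\ep^2\leq C\ep^{-\eta}U^{-1}+2\mathsf{K}.
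\end{equation*}
By (iii) and Fourier inversion, the expectation over $G$ has modulus at most $C\ep^{1-\eta}UP(G)+C\ep^2$. Hence
\begin{equation}\label{high}
\sup|F*(\omega_U-\omega_{U/2})|\leq C\ep^{1-2\eta}+C\ep^{\delta-\eta}\mathsf{K}.
\end{equation}

Let $U_1$ be the largest number $2^iU_0$ not exceeding $\ep^{\delta-1}$. Sum (\ref{high}) over $U=2U_0,4U_0,\dots,U_1$, and use (\ref{low}) and $\sup|\Phi*(\omega_{U_1}-\omega_{U_0})|=O(\ep)$. This gives
\begin{equation*}
\sup|(F-\Phi)*\omega_{U_1}|\leq C\ep^{-\delta}(\ep+\kappa)+o(1)\mathsf{K}.
\end{equation*}
The Fej\'er kernel $J$ with spectrum $[-U_1/2,U_1/2]$ satisfies $J=\omega_{U_1}*J$, so the same bound holds for $(F-\Phi)*J$. The smoothing inequality $\mathsf{K}\leq2\sup|(F-\Phi)*J|+C/U_1$ of \cite[XVI.3]{Fe} completes the proof.
\end{proof}

For $l=2$ the theorem says that, once the realized skewness and kurtosis are accurate, the distance to the normal law is essentially $|\kappa_3|+|\kappa_4|$. This is a martingale analogue of the optimal fourth moment theorem on Wiener chaos~\cite{NoP}. The limiting exponent $1$ in the last claim cannot be raised, as a simple random walk with $\ep^{-2}$ steps shows.

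Next we define the Edgeworth expansion. Let $\Psi_n$ be the distribution function of the signed measure with Fourier transform
\begin{equation*}
\psi_n(u)=e^{-u^2/2}\sum_{r=0}^{n-2}\frac1{r!}\frac{\partial^r}{\partial s^r}\exp\Big(\sum_{k=3}^n\kappa_k\frac{(\ii u)^k}{k!}s^{k-2}\Big)\bigg|_{s=0}.
\end{equation*}
Lattice random walks satisfy (J$_n$) and (R$_n$), so an expansion of $F$ needs a further hypothesis. It is enough to impose the same conditions on the remaining periods.

\begin{definition}
Condition (T$_n$) holds if for each $h\in[\ep^n,1]$ there is a filtration, with $\mathcal{F}_0$ not necessarily trivial, such that, uniformly in $h$, the model $X/h$ satisfies (J$_n$) and (R$_n$), and $\{\Var(X|\mathcal{F}_0)<\ep^\delta h^2\}$ is negligible for every $\delta>0$.
\end{definition}

Typically one starts the original filtration when the remaining variance is about $h^2$.

\begin{theorem}\label{main}
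Let $n\geq2$ and assume {\rm(J$_n$)} and {\rm(R$_n$)}. Then
\begin{align}
\sup_{u\in\mathbb{R}}\frac{|\varphi(u)-\psi_n(u)|}{(1+|u|)^{n+1}}&\prec\ep^{n-1},\label{cf}\\
\sup_{x\in\mathbb{R}}\Big|E[(X-x)^+]-\int(y-x)^+\,\dd\Psi_n(y)\Big|&\prec\ep^{2(n-1)/(n+2)}.\label{call}
\end{align}
If {\rm(T$_n$)} also holds, then
\begin{equation}\label{df}
\sup_{x\in\mathbb{R}}|F(x)-\Psi_n(x)|\prec\ep^{n-1}.
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{size}), $\kappa_k\prec\ep^{k-2}$ for $k\leq n$. So $\Psi_n$ has a bounded density and $|\psi_n(u)|\leq Ce^{-u^2/4}$. Also $|\varphi(u)-\psi_n(u)|\leq Cu^2$. Fix a small $\delta>0$ and put
\begin{equation*}
L=32n\log(1/\ep),\qquad U_0=\sqrt{2L},\qquad U_1=\ep^{\delta-(n-1)/(n+1)}.
\end{equation*}
For $1\leq u\leq U_1$, the model $uX$ has $\max_j|D^{(k)}_j|\prec(u\ep)^k$ and $S^{(k)}\prec(u\ep)^k/\ep$. The latter bound is at most $\ep^\delta$ for $k\geq(n+1)/2$. Thus Proposition~\ref{key} applies with $\theta=\ep^\delta$, and (\ref{mono}) gives
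\begin{equation}\label{Gamma}
\Gamma\prec u^{n+1}\ep^{n-1}.
\end{equation}

Apply (ii) of the proposition to $U_0X$ with $2L$ in place of $L$, so that $\tau=0$. It gives $\varphi(u)-e^{K_0(\ii u)}\prec\ep^{n-1}$ for $|u|\leq U_0$. In that range $e^{K_0(\ii u)}-\psi_n(u)\prec\ep^{n-1}$ by Taylor's formula in $s$. For $U_0\leq|u|\leq U_1$, (iii) and (\ref{Gamma}) give $\varphi(u)\prec|u|^{n+1}\ep^{n-1}$, while $\psi_n(u)=O(\ep^n)$. For $|u|>U_1$ we have $|\varphi(u)-\psi_n(u)|\leq C\leq C\ep^{-\delta(n+1)}|u|^{n+1}\ep^{n-1}$. As $\delta$ is arbitrary, (\ref{cf}) follows.

For (\ref{call}) we may replace $(y-x)^+$ by $c(y)=|y-x|$, since $F$ and $\Psi_n$ have the same mass and mean. Let $U=\ep^{-(n-1)/(n+2)}$. As $\omega_1$ is an even Schwartz function with integral one,
\begin{equation*}
|c*\omega_U(y)-c(y)|\leq CU^{-1}(1+U|y-x|)^{-2}.
\end{equation*}
Theorem~\ref{BE} with $l=\lfloor n/2\rfloor$ gives $\mathsf{K}\prec U^{-1}$. Hence this difference has integral $\prec U^{-2}$ against both $\dd F$ and $|\dd\Psi_n|$. From $|y|=\pi^{-1}\int(1-\cos uy)u^{-2}\dd u$ we get
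\begin{equation*}
\Big|\int c*\omega_U\,\dd(F-\Psi_n)\Big|\leq C\int_{-U}^U\frac{|\varphi(u)-\psi_n(u)|}{u^2}\dd u\prec\ep^{(n-1)/2}+U^n\ep^{n-1}\leq2U^{-2}.
\end{equation*}
Here we used the bound $Cu^2$ for $|u|\leq\ep^{(n-1)/2}$ and (\ref{cf}) elsewhere. This proves (\ref{call}).

Finally assume (T$_n$). For $\ep^{-\delta}\leq u\leq\ep^{-n}$ let $h=\ep^{-\delta}/u$, so that $uX=\ep^{-\delta}(X/h)$. Use the filtration attached to $h$. As above, the proposition applies to $uX$, now with $\Gamma\prec\ep^{n-1-\delta(n+1)}$. The event $\{Y_0<L\}$ is negligible, because $Y_0\geq\ep^{-2\delta}\Var(X|\mathcal{F}_0)/(2h^2)$. So (iii) gives $\varphi(u)\prec\ep^{n-1-\delta(n+1)}$. With (\ref{cf}), this bound holds for $\varphi-\psi_n$ on all of $[-\ep^{-n},\ep^{-n}]$. Esseen's inequality \cite[XVI.3]{Fe},
\begin{equation*}
\sup|F-\Psi_n|\leq C\int_{|u|\leq\ep^{-n}}\frac{|\varphi(u)-\psi_n(u)|}{|u|}\dd u+C\ep^n,
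\end{equation*}
now proves (\ref{df}), where for $|u|\leq\ep^n$ we use the bound $Cu^2$.
\end{proof}

For $n\geq5$, (\ref{call}) gives the skew correction to call prices,
\begin{equation*}
E[(X-x)^+]=\int(y-x)^+\dd\Phi(y)+\frac{\kappa_3}6x\Phi'(x)+o(\ep),
\end{equation*}
with no smoothness assumption on the law. The two examples below verify our conditions in the standard asymptotic regimes.

\begin{example}[Long horizons]
Let $X=\ep\sum_{j=1}^N\xi_j$ with $N\prec\ep^{-2}$, where the $\xi_j$ are adapted and uniformly bounded in every $L^p$. Suppose that the strong mixing coefficient between $\mathcal{F}_j$ and $\sigma(\xi_i:i\geq j+m)$ decays faster than every power of $m$, uniformly in $j$ and $\ep$. Then (J$_n$) and (R$_n$) hold for all $n$.

Indeed, $\ep^{-k}\Delta X^{(k)}_j$ is a sum of increments of joint conditional cumulants of $\xi_{i_1},\dots,\xi_{i_k}$, where we may order $i_1\leq\dots\leq i_k$. The terms with $i_1<j$ vanish. If the sequence $j,i_1,\dots,i_k$ has a gap longer than $\ep^{-\delta}$, then the conditional moments factorize across it up to negligible errors. Up to such errors the cumulant is then zero or unconditional at both times $j-1$ and $j$. Only $O(\ep^{-\delta k})$ terms remain, each bounded in $L^p$. This gives (J$_n$), and (R$_n$) follows from $S^{(k)}\leq\sqrt N\max_j|D^{(k)}_j|$.

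Now take a discounted return, $\xi_j=ce^{-j\ep^2}r_j$ with $N=\lceil\ep^{-2}\log^2\ep\rceil$. Here the $r_j$ are martingale differences of unit variance with the same moment and mixing bounds, and $c$ standardizes $X$. Start the filtration at $t=\lfloor\ep^{-2}\log(1/h)\rfloor$. Apart from an $\mathcal{F}_t$-measurable term, $X/h$ is again of the above form. By mixing, $\Var(X|\mathcal{F}_t)/h^2-1\prec\ep^2$. So (T$_n$) holds, and (\ref{df}) is valid for every $n$ even if the $r_j$ are integer valued.
\end{example}

\begin{example}[Small volatility of volatility]
Let $W$ be a $d$-dimensional Brownian motion on $[0,1]$ and $\mathcal{H}=L^2([0,1];\mathbb{R}^d)$. Let
\begin{equation*}
X=\int_0^1\sigma_t\dd W^1_t-\frac12\int_0^1\sigma_t^2\dd t,\qquad\sigma_t=\bar\sigma_t\exp\Big(\ep\int_0^tg(t,s)\cdot\dd W_s\Big),
\end{equation*}
where $\bar\sigma$ and $g$ are deterministic, $\bar\sigma$ lies between positive constants, and $\sup_t\|g(t,\cdot)\|_{\mathcal{H}}<\infty$. This includes the rough Bergomi model with any correlation. After standardization, (J$_n$), (R$_n$) and (T$_n$) hold along fine enough partitions.

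To see this, call a real or $\mathcal{H}$-valued functional \emph{tame} if its $r$th Malliavin derivative is $O(\ep^r)$ in every $L^p$, for all $r\geq0$. Inner products of tame functionals are tame. A real tame $\xi$ equals $E[\xi]+\ep\int\vartheta\cdot\dd W$ with $\vartheta$ tame, by the Clark--Ocone formula and the $L^p(\mathcal{H})$-boundedness of the predictable projection.

On $[1-h^2,1]$, the martingale $X^{(1)}/h$ has an integrand $\vartheta^1$ that is tame uniformly in $h$. In $L^p(\mathcal{H})$ it is within $O(\ep)$ of $(\bar\sigma/h,0,\dots,0)$, which gives the lower bound on the conditional variance. As the mesh tends to zero, the increments of $X^{(k)}$ vanish and $R^{(k)}$ tends to the increment of $\frac12\sum_{i=1}^{k-1}\binom ki\langle X^{(i)},X^{(k-i)}\rangle$; see \cite{FM,FGR}. By Lemma~\ref{crude} the convergence is in every $L^p$. Suppose that for $i<k$ the martingale part of $X^{(i)}/h^i$ has integrand $\ep^{i-1}\vartheta^i$ with $\vartheta^i$ tame. Then the limit of $R^{(k)}/h^k$ is $\ep^{k-2}$ times a tame functional, so by (\ref{basic}) the same holds for $i=k$. This proves the conditions.

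Thus (\ref{df}) holds to every order in the regime of Bergomi and Guyon~\cite{BG}. This particular example can also be treated by Watanabe's theory~\cite{W}.
\end{example}

These results have a direct reading in financial econometrics, where the conditional cumulants are computed from option prices and $P$ is a pricing measure. For $n\geq3$, replacing $\kappa_n$ by $R^{(n)}$ changes $\Psi_n$ by $\prec\ep^{n-1}$. So under the hypotheses of (\ref{df}), one path of $X^{(1)},\dots,X^{(n-1)}$ determines $F$ to order $\ep^{n-1}$, whereas their initial values give order $\ep^{n-2}$. By H\"older's inequality, (R$_n$) persists under any physical measure whose density is bounded in some $L^q(P)$, $q>1$. The realized cumulant then still tracks the implied one, and the $k$th cumulant premium is $\prec\ep^{k-1}$.

\section{Application to the optimal estimation of cumulants}
Fix constants $C_{r,p}$ for integers $r\geq1$ and $p\geq2$. Let $\mathcal{P}_\ep$ be the class of models with trivial $\mathcal{F}_0$ such that, for all $r$ and $p$,
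\begin{equation*}
\big\|\max_j|\Delta X^{(r)}_j|\big\|_p\leq C_{r,p}\ep^r,\qquad\|R^{(r)}-\kappa_r\|_p\leq C_{r,p}\ep^{r-1}.
\end{equation*}
Let $1\leq l<k$, and suppose that $m$ independent paths of $(X^{(1)},\dots,X^{(l)})$ are observed. For $l=1$ only prices are used. With a bar denoting the average over the paths, define
\begin{equation}\label{est}
\hat\kappa_k=\frac{\partial^k}{\partial z^k}\log\frac{\overline{e^{zX}}}{\overline{\Pi(z)}}\bigg|_{z=0},\qquad\Pi(z)=\prod_{j=1}^N\Big(1+\sum_{r=1}^lD^{(r)}_j\frac{z^r}{r!}\Big).
\end{equation}
The numerator alone gives the sample cumulant. For $m=1$ and $l=k-1$ we have $\hat\kappa_k=R^{(k)}$.

\begin{theorem}\label{minimax}
If the $C_{r,p}$ are large enough, there are $c,C>0$ such that, for all small $\ep$ and all $m\geq1$,
\begin{equation*}
c\min\Big\{\ep^{k-2},\frac{\ep^l}{\sqrt m}\Big\}\leq\inf_{\tilde\kappa}\sup_{\mathcal{P}_\ep}\|\tilde\kappa-\kappa_k\|_2\leq C\min\Big\{\ep^{k-2},\frac{\ep^l}{\sqrt m}\Big\},
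\end{equation*}
where the infimum is over all estimators. For any $C_{r,p}$, the estimator (\ref{est}) has error at most $C\ep^l/\sqrt m$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} The estimator $0$ has error $O(\ep^{k-2})$ by (\ref{basic}) and (\ref{mono}). For (\ref{est}), consider the formal series $V(z)=e^{zX}/m_0(z)$. It is the product of (\ref{gen}) over $j$, and both $V$ and $\Pi$ have mean $1$. The coefficient of $z^r/r!$ in $\log V$ is $\sum_j(D^{(r)}_j-Q^{(r)}_j)$. That in $\log\Pi$ is obtained by setting $D^{(i)}=0$ for $i>l$.

For $i>l$, both $\sum_jD^{(i)}_j$ and $S^{(i)}$ are $O(\ep^l)$ in every $L^p$. By (\ref{mono}), the coefficients of $\log V$ and $\log\Pi$ are $O(1)$ and differ by $O(\ep^l)$ in every $L^p$. The same is then true of $V$ and $\Pi$. As $V-\Pi$ is centered, the Marcinkiewicz--Zygmund inequality shows that the coefficients of $\overline V-\overline\Pi$ are $O(\ep^l/\sqrt m)$. Finally,
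\begin{equation*}
\hat\kappa_k-\kappa_k=\frac{\partial^k}{\partial z^k}(\log\overline V-\log\overline\Pi)\Big|_{z=0}
\end{equation*}
is the difference of the values of one polynomial at the coefficients of $\overline V$ and of $\overline\Pi$. H\"older's inequality gives the bound.

\emph{Lower bound.} Let $N=\lceil\ep^{-2}\rceil$ and $q=k-l-1$. Let $\nu$ be the uniform law on $[-1,1]$ and $\ell$ the Legendre polynomial of degree $l+1$, so that $|\ell|\leq1$ on $[-1,1]$. For $0\leq\lambda\leq1/2$ define a model $P_\lambda$ with $2N$ steps as follows. The variables $\xi_1,\dots,\xi_N$ are independent with law $\nu$, and $Y$ is their average. Given them, $\xi_{N+1},\dots,\xi_{2N}$ are independent with law $(1+\lambda Y^q\ell)\nu$. Let $Z_t=\sum_{j\leq t}\xi_j$, $Z=Z_{2N}$ and $X=\ep Z$, with the natural filtration.

The first $l$ moments of $(1+\alpha\ell)\nu$ do not depend on $\alpha$. Hence $X^{(1)}_t=\ep Z_t$, and $X^{(2)},\dots,X^{(l)}$ are deterministic and free of $\lambda$. The data are thus the same function of $(\xi_j)$ for all $\lambda$. Bounding relative entropy by the $\chi^2$ divergence at each step, the relative entropy of $m$ paths under $P_\lambda$ with respect to $P_0$ is at most
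\begin{equation}\label{KL}
mN\lambda^2E[Y^{2q}]\leq Cm\lambda^2\ep^{2q-2}.
\end{equation}

For $t\geq N$ and $r\geq2$, the conditional cumulant $Z^{(r)}_t$ of $Z$ is $2N-t$ times a polynomial in $\lambda Y^q$. For $t\leq N$ we claim that
\begin{equation}\label{poly}
Z^{(r)}_t=Nf_r(Z_t/N,t/N,1/N,\lambda)
\end{equation}
with a polynomial $f_r$ not depending on $N$. This is clear for $r=1$. If it holds below order $r$, then for $i<r$ and $j\leq N$ the increment $\Delta Z^{(i)}_j$ is a polynomial in $\xi_j$, $Z_{j-1}/N$, $j/N$, $1/N$ and $\lambda$. By (\ref{basic}),
\begin{equation*}
Z^{(r)}_t=E\Big[Z^{(r)}_N+\sum_{j=t+1}^NB_r(\Delta Z^{(1)}_j,\dots,\Delta Z^{(r-1)}_j,0)\,\Big|\,\mathcal{F}_t\Big].
\end{equation*}
The moments of $(Z_j-Z_t)/N$ are polynomials in $(j-t)/N$ and $1/N$. Moreover, $\sum_{j=t+1}^N(j/N)^i$ is $N$ times a polynomial in $t/N$ and $1/N$. This proves (\ref{poly}). It follows that $|\Delta X^{(r)}_j|\leq C_r\ep^r$ for all $j$, and so $S^{(r)}\leq C_r'\ep^{r-1}$. Therefore $P_\lambda\in\mathcal{P}_\ep$ if the $C_{r,p}$ are large enough.

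Let $g(z)=\int e^{zx}\nu(\dd x)$ and $w(z)=g(z)^{-1}\int e^{zx}\ell(x)\nu(\dd x)$. Then $w(z)=c_*z^{l+1}+O(z^{l+2})$ with $c_*\neq0$, and
\begin{equation*}
\frac{\partial}{\partial\lambda}\log E_\lambda[e^{zZ}]\Big|_{\lambda=0}=Nw(z)\frac{E[Y^qe^{zZ_N}]}{g(z)^N}.
\end{equation*}
The last fraction is a polynomial in $1/N$ with coefficients analytic near $z=0$. Its constant term is $(g'(z)/g(z))^q=(z/3)^q+O(z^{q+1})$. Since $l+1+q=k$, we obtain $\partial_\lambda f_k(0,0,0,0)=k!\,c_*3^{-q}\neq0$. By (\ref{poly}), for all small $\ep$ and $\lambda$,
\begin{equation*}
|\kappa_k(P_\lambda)-\kappa_k(P_0)|\geq c\,\ep^{k-2}\lambda.
\end{equation*}
Take $\lambda=c'\min\{1,\ep^{1-q}/\sqrt m\}$ with $c'$ small. Then (\ref{KL}) is at most $1/2$, so by Pinsker's inequality the two laws of the data are within $1/2$ in total variation. Any estimator therefore errs by at least half the difference of the cumulants with probability at least $1/4$ under one of them (Le Cam's method; see \cite[Chapter~2]{T}). As $k-1-q=l$, this is the lower bound.
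\end{proof}

In the class $\mathcal{P}_\ep$, an error small relative to $\ep^{k-2}$ is thus attainable exactly when $m\ep^{2(k-2-l)}\to\infty$. From prices alone, the skewness requires $m\to\infty$ periods and the kurtosis requires $m\gg\ep^{-2}$. Each further conditional cumulant process divides the required number of periods by $\ep^{-2}$, until at $l=k-1$ a single period suffices.

\end{document}
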